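# Excluded constraint minors for any number of islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graphic matroid $M$ and a set $X$ of its elements, let $\iota(M,X)$ be the least number of components formed by $X$ in a graph with cycle matroid $M$. Carmesin studied the excluded constraint minors for $\iota\le 1$. We prove that for every $k$ the property $\iota\le k$ has finitely many excluded constraint minors, and that the largest has $k^2+O(k)$ elements. We also settle Carmesin's conjecture that the corresponding list for 3-connected graphs is finite: it is true for $k=2$ and false for every $k\ge3$. Finally, we determine the list for $k=1$, which needs two obstructions besides Carmesin's six.

## 1. Introduction

A *constraint matroid* is a pair $(M,X)$ with $M$ a graphic matroid and $X\subseteq E(M)$. A *constraint graph* $(G,X)$ is defined in the same way. Its *islands* are the components of the subgraph formed by the edges in $X$. A *realisation* of $M$ is a graph without isolated vertices whose cycle matroid is $M$. Let $\iota(M,X)$ be the minimum number of islands over all realisations.

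A *constraint minor* is obtained by contracting arbitrary elements, deleting elements outside $X$, and deleting an element of $X$ that is parallel to another element of $X$. The last operation is the simplification convention of [2]. None of these operations increases the number of islands. An *excluded minor for $\iota\le k$* is a constraint matroid with $\iota>k$ all of whose proper constraint minors have $\iota\le k$.

Constraint minors do not form a well-quasi-order: consider the graphs $K_{2,n}$ with every edge in $X$. So finiteness of a list of excluded minors is not automatic.

### Previous results

**Theorem 0 (Carmesin [2]).** *A simple 3-connected constraint graph has at most one island if and only if it has none of the following six constraint minors:*

- *$K_4$, where $X$ consists of two disjoint edges;*
- *the wheel with four spokes, where $X$ consists of two disjoint rim edges;*
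- *the four prisms in which $X$ consists of at least two edges from each triangle.*

The main theorem of [2] asserts that the same six obstructions characterise $\iota\le1$ for all graphic matroids.

Call a simple 3-connected constraint graph a *3-connected obstruction for $k$* if it has more than $k$ islands and none of its proper simple 3-connected constraint minors does. Carmesin [2, Section 5] conjectured that there are finitely many of these for every $k>1$. As in Theorem 0, the obstructions are required to be 3-connected; otherwise a matching with $k+1$ edges would suffice.

Turner [11] recently extended Theorem 0 to connected matroids with several prescribed sets, each of which must be connected. Under a hypothesis called colour-completeness, he obtains nine sporadic obstructions and two infinite families. He also gives a polynomial-time algorithm without that hypothesis. Both papers concern one island per set. I know of no earlier result for $k\ge2$.

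### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for every $k\geq1$, every excluded minor for $\iota\le k$ has at most $k^2+Ck$ elements. In particular, there are finitely many. For every $k\ge2$, one of them has $(k+1)(k+2)$ elements.*

**Theorem 2.** *There are finitely many 3-connected obstructions for $k=2$. For every $k\ge3$ there are infinitely many, even among planar graphs.*

The two theorems are consistent: a large 3-connected obstruction has a smaller constraint minor with $\iota>k$ that is not 3-connected.

For $k=1$, the matroid statement in [2] needs a correction. Take three vertices $u,v,w$ and join each pair by a path of length two with exactly one edge in $X$. Form $O_7$ by adding the triangle $uvw$. Form $O_8$ by adding instead a new vertex adjacent to $u,v,w$. The added edges are not in $X$.

**Theorem 3.** *A constraint matroid has $\iota\le1$ if and only if it has neither $O_7$, nor $O_8$, nor one of the six graphs of Theorem 0 as a constraint minor. Neither $O_7$ nor $O_8$ can be omitted.*

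The deduction in [2] overlooks that, at a 2-sum along $e$, a realisation in which $X_i+e$ is connected need not have $X_i$ connected. Theorem 0 is unaffected, and we use it only for Theorem 3. The example $O_7$ is a radiolarian in Turner's terminology. What we claim as new in Theorem 3 is that the list is complete.

The proofs use the decomposition along 2-separations, as do [2] and [11]. They also use standard uncrossing of separations, and a pumping argument in the spirit of Lagergren and Arnborg [8]. We make no attempt to optimise $C$.

## 2. Preliminaries

For an edge set $F$, let $V(F)$ be its set of ends, $c(F)$ the number of components of $(V(F),F)$, and $r(F)=|V(F)|-c(F)$ its rank. To contract a connected vertex set is to contract all edges inside it. A *bundle* consists of two vertices joined by at least two parallel edges. Our 2-connected graphs are loopless and include bundles. All implied constants are absolute.

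Besides Menger's theorem, we use the following results.

**(F1)** A loopless graph whose simplification is 3-connected or a triangle is the only realisation of its cycle matroid, up to renaming vertices [12].

**(F2)** A connected graphic matroid with at least three elements is an iterated 2-sum along a tree, as follows. Each node has a *skeleton*, which is a cycle, a bundle or a simple 3-connected graph, with at least three edges. Adjacent skeletons share one *virtual* edge, and all other edges are *real*. No two cycles are adjacent. See [3] or [10, Section 8.3].

**(F3)** A simple 3-connected graph on $n\ge5$ vertices has at least $n/2$ edges whose contraction has a 3-connected simplification [1].

**(F4)** A simple 3-connected graph on $n$ vertices has a 3-connected spanning subgraph with at most $3n$ edges [9].

**(F5)** Let $\tau$ denote the vertex cover number. If a graph has no isolated vertices and deleting any edge lowers $\tau$, then it has at most $2\tau$ vertices [5] and at most $\binom{\tau+1}2$ edges [6].

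**(F6)** Every sufficiently large family of 3-element sets has eight members whose pairwise intersections are all equal [7].

**Lemma 4.** *Let $G$ be 2-connected, and let $(F,F')$ be a partition of $E(G)$ into nonempty sets with $r(F)+r(F')\le r(E(G))+1$. Then $c(F)=c(F')$, and each component of $F$ contains exactly two vertices of $V(F')$.*

*Proof.* Put $s=|V(F)\cap V(F')|$. The hypothesis says that $s\le c(F)+c(F')$. By 2-connectivity, each component of $F$ or of $F'$ contains at least two of these $s$ vertices. So $s\ge2c(F)$ and $s\ge2c(F')$, and equality holds throughout. ∎

## 3. Networks and a formula for $\iota$

A *network* $N$ is a constraint matroid $(M_N,X_N)$ together with a *root* $e\notin X_N$, where $M_N$ is connected and has at least two elements. Its *body* is $E(M_N)-e$. In a realisation, the ends of $e$ are the *poles*. The network is *solid* if $X_N$ spans $e$, that is, if $X_N$ contains a path between the poles. It is *robust* if $M_N\setminus e$ is connected. Constraint minors of networks keep the root.

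We name three networks after their bodies. The *$X$-edge* and the *plain edge* have a one-element body, which lies in $X_N$ in the first case and not in the second. Both are robust. The *switch* is a path of length two between the poles with exactly one edge in $X_N$.

For $j\in\{0,1,2\}$, consider all realisations of $M_N$ and all vertex sets $S\supseteq V(X_N)$ that contain exactly $j$ poles. Let $\phi_N(j)$ be the minimum number of components of $(S,X_N)$ that contain no pole, or $\infty$ if there is no such $S$. Adding a pole to $S$ shows that $\phi_N$ is non-increasing. Define the *weight* $p(N)=\phi_N(2)$, and put

$$g_N(j)=\min_{j\le i\le2}\big(\phi_N(i)+i-j\big)-p(N).$$

Then $g_N(2)=0$ and $g_N(j)-g_N(j+1)\in\{0,1\}$. We distinguish five *types* of network. One type is *solid*. A non-solid network has type

$$\text{null},\ \text{OR},\ \text{AND},\ \text{SUM}$$

according as $(g_N(0),g_N(1),g_N(2))$ equals

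$$(0,0,0),\ (1,0,0),\ (1,1,0),\ (2,1,0).$$

The $X$-edge, the plain edge and the switch have weight $0$. Their types are solid, null and OR, respectively.

Let $K$ be a 2-connected graph in which each edge $f$ carries a network $N_f$ with root $f$ and body $A_f$. Their *composition* $(M,X)$ is obtained by 2-summing every $N_f$ onto $M(K)$. Replacing a network by one of its constraint minors yields a constraint minor of the composition. We attribute the weight $p_f$, the function $g_f$ and the type of $N_f$ to the edge $f$.

The composition is *tame* if, for each $f$, one of the matroids $M|A_f$ and $M\setminus A_f$ is connected. This holds at $f$ if $N_f$ is robust or $K-f$ is 2-connected.

By Lemma 4, in every realisation of a tame composition each $A_f$ is a connected subgraph attached to the rest at exactly two vertices. Hence the realisations of a tame composition are exactly the following graphs: take a realisation $K'$ of $M(K)$, and replace each edge $f$ by the body of a realisation of $N_f$, in either orientation.

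Let $Y$ be the set of solid edges, and define

$$\ell(K')=\min_{V(Y)\subseteq S\subseteq V(K')}\Big(|S|-r(Y)+\sum_{f\notin Y}g_f(|S\cap V(f)|)\Big).$$

Note that $|S|-r(Y)$ is the number of components of $(S,Y)$.

**Lemma 5.** *A tame composition satisfies $\iota(M,X)=\sum_fp_f+\min_{K'}\ell(K')$, where $K'$ ranges over the realisations of $M(K)$.*

*Proof.* The number $\iota$ is the minimum number of components of $(S^*,X)$ over all realisations and all $S^*\supseteq V(X)$. Put $S=S^*\cap V(K')$. The components that meet $S$ correspond to those of $(S,Y)$. The others lie inside single networks and can be minimised independently, which gives $\sum_f\phi_{N_f}(|S\cap V(f)|)$.

Replacing $\phi_{N_f}$ by $p_f+g_f\le\phi_{N_f}$ does not lower the overall minimum. Indeed, given $S$, put $j_f=|S\cap V(f)|$ and let $i_f$ attain the minimum defining $g_f(j_f)$. Add $i_f-j_f$ ends of each $f$ to $S$. As $\phi_{N_f}$ is non-increasing, the old expression at the enlarged set is at most the new expression at $S$. ∎

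We need two consequences. First, take $K$ to be a bundle with two edges. If one of the networks $N,N'$ is robust, their 2-sum satisfies

$$\iota=p(N)+p(N')+\delta. \tag{1}$$

Here $\delta=1$ if one of them is solid, and otherwise $\delta=\min_j\big(j+g_N(j)+g_{N'}(j)\big)$. So $\delta\le2$, and $\delta$ depends only on the two types. If $\delta=2$, then neither network is solid, and $g_N(1)=1$ or $g_{N'}(1)=1$.

Second, $\ell(K)$ is given by a vertex cover number. Start with the vertex set $V(K)$, and for each edge $f=uv$ add a *gadget*:

- if $f$ has type OR, add the edge $uv$;
- if $f$ has type AND, add a new vertex adjacent to $u$ and $v$;
- if $f$ has type SUM, add a new pendant edge at each of $u$ and $v$.

Then delete $V(Y)$, and call the result $\Gamma$. Given $S$, covering the gadget of $f$ takes exactly $g_f(|S\cap V(f)|)$ further vertices. Therefore

$$\ell(K)=c(Y)+\tau(\Gamma). \tag{2}$$

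**Lemma 6.** *Let $N$ be a network.*

1. *If $N$ is solid, it has the $X$-edge as a constraint minor. Otherwise it has the plain edge as a constraint minor.*
2. *If $N$ is not solid and $X_N\ne\emptyset$, it has the switch as a constraint minor. If $N$ is also robust, it has a switch in parallel with a plain edge as a constraint minor.*

*Proof.* Let $G$ be a realisation with root $e=uv$. Partition the connected graph $G-e$ into connected sets $U\ni u$ and $W\ni v$. If $N$ is not solid, do this after contracting $X_N$, so that no edge of $X_N$ joins $U$ to $W$. Contracting $U$ and $W$ and removing surplus parallel edges proves part 1.

For part 2, assume that $x\in X_N$ lies inside $U$. The graph $G/W$ is 2-connected, so it has a cycle through $e$ and $x$. Removing the contracted vertex and the edge $x$ from this cycle leaves two paths. Extend them to a partition of $U$ into connected sets $U_1\ni u$ and $U_2$. Contracting $U_1,U_2,W$ and deleting surplus edges gives a switch.

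If $N$ is robust, use instead a cycle of $(G-e)/W$ through $x$ and the contracted vertex. Then both $U_1$ and $U_2$ send an edge other than $e$ to $W$. ∎

## 4. A reduction theorem for 3-connected graphs

Let $H$ be a simple 3-connected graph and let $Y,Z\subseteq E(H)$. Assume that $Z$ is nonempty and contains an edge from every component of $Y$.

The vertices in $T=V(Z)$ are the *terminals*. The components of $(V(Y)\cup T,Y)$ are the *clusters*; each contains a terminal. Fix a partition of $V(H)$ into connected sets, called *cells*, each containing exactly one cluster. An edge is *inner* if it is not in $Z$ and its ends lie in the same cell.

Take spanning forests of the cells, rooted at the terminals. Each non-terminal is joined to its parent by an inner edge, so

$$|V(H)|\le|T|+\#\{\text{inner edges}\}. \tag{3}$$

A *safe contraction* is a partition of $V(H)$ into connected sets, not all singletons, such that:

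- no part meets two clusters or contains both ends of an edge of $Z$;
- contracting the parts gives a graph with 3-connected simplification.

A *neck* consists of an inner edge $ab$, disjoint connected vertex sets $P,Q$, and distinct components $I,J$ of $Y$ that each meet both $P$ and $Q$, such that:

- **(N1)** some 3-separator containing $a,b$ contains all terminals outside $P\cup Q$;
- **(N2)** for every 3-separator $S$ containing $a,b$, the graph $H-S$ has exactly two components, one containing $P$ and the other containing $Q$.

**Proposition 7.** *If there is no safe contraction and no neck, then $H$ has $O(|T|)$ inner edges.*

In this section a *separation* is a pair $(A,B)$ with $A\cup B=V(H)$ and $|A\cap B|=3$, such that the *sides* $A\setminus B$ and $B\setminus A$ are nonempty and no edge joins them. Every component of $H-(A\cap B)$ is adjacent to all three vertices of the *separator* $A\cap B$.

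Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. Two separations are *nested* if they are comparable after possibly reversing one of them; otherwise they *cross*. Their four *corners* are $(A\cap A',B\cup B')$ and the three analogous pairs. We use the standard fact that a separation nested with two crossing separations is nested with their corners [4, Section 12.5].

**Lemma 8.** *Let $(A,B)$ and $(A',B')$ cross and have distinct separators $S$ and $S'$. Then each separator meets both sides of the other separation. Moreover, one of the following holds:*

- *(a) one of the corners $(A\cap A',B\cup B')$ and $(B\cap A',A\cup B')$ is a separation;*
- *(b) $|A'\setminus B'|=1$;*
- *(c) $S\cap S'=\emptyset$, and $S$ is the neighbourhood of a vertex in $S'$.*

*Proof.* Suppose that $S$ misses $B'\setminus A'$. Since $S'\setminus S\neq\emptyset$, the set $B'\setminus S$ is connected. So it lies in one side of $(A,B)$, say $B\setminus A$. Then $(A,B)\le(A',B')$, a contradiction. The first assertion follows by symmetry.

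The corners in (a) have separators $(S\cap A')\cup(S'\cap A)$ and $(S\cap A')\cup(S'\cap B)$. Suppose that (a) fails. By 3-connectivity, if one of these sets has at most three vertices, then the first side of that corner is empty.

If $S$ has just one vertex in $A'\setminus B'$, this applies to both corners, and (b) follows.

Otherwise $S$ has two vertices in $A'\setminus B'$ and one in $B'\setminus A'$. Then $S\cap S'=\emptyset$, and we may assume that $S'\cap A=\{v\}$. The corners at $A\cap A'$ and $A\cap B'$ have separators of sizes three and two, so both have empty first side. Hence $A\setminus B=\{v\}$, which gives (c). ∎

**Proof of Proposition 7.** Assume that $|V(H)|\ge7$ and that there is no safe contraction. Then the ends of every inner edge lie in a 3-separator. Call a separation *inner* if its separator contains both ends of an inner edge.

**Step 1. Each side of an inner separation contains a terminal.**

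Suppose not. Choose an inner separation $(A',B')$ with $A'\setminus B'$ terminal-free and as small as possible. Let its separator be $S'=\{a,b,c\}$, where $ab$ is inner. Every cell contains a terminal, so there is an inner edge $vu$ with $v\in A'\setminus B'$ and $u\in S'$.

Take a separation $(A,B)$ with $u,v$ in its separator. If it were nested with $(A',B')$, one of its sides would lie in $(A'\setminus B')-v$, contrary to minimality. So Lemma 8 applies. Outcome (a) also contradicts minimality, since the separator of the corner contains $u$ and $v$. Outcome (c) fails because $u$ is in both separators.

Thus $A'\setminus B'=\{v\}$, and the neighbours of $v$ are $a,b,c$. The two vertices of $S'-u$ lie on different sides of $(A,B)$, so $u\ne c$. Hence $v,a,b$ lie in one cell, and both $va$ and $vb$ are inner.

Take 3-separators $\{v,a,w\}$ and $\{v,b,w'\}$. As $v$ has degree three, the first leaves exactly two components $F_b\ni b$ and $F\ni c$. The second leaves exactly two components $F_a\ni a$ and $F'\ni c$. The connected set $F+a$ contains $a$ and $c$, so $w'\in F$. Symmetrically, $w\in F'$.

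It follows that $F_b\cap F_a$ has neighbours only in $\{a,b\}$, and that $F_b\cap F'$ has neighbours only in $\{w,b\}$. Both sets are therefore empty. So $F_b=\{b\}$, and $b$ has degree three. Symmetrically, $a$ has degree three.

Contract the triangle $vab$. A separator of size at most two in the result must contain the new vertex. Only three edges leave the triangle, so one of the separated components receives at most one of them. That component has at most two neighbours in $H$, which is impossible. So this contraction is safe, a contradiction.

**Step 2. If $\mathcal N$ is a maximal set of pairwise nested inner separations, taken up to reversal, then there are at most $18|\mathcal N|$ inner edges.**

Charge the following edges to each member of $\mathcal N$:

- those inside its separator (at most 3);
- those incident with a side that is a single vertex (at most 6);
- those inside the neighbourhood of a degree-three vertex of its separator (at most 9).

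Suppose that an inner edge $e$ is not charged. Among the separations whose separator contains $V(e)$, choose $(A,B)$ to cross as few members of $\mathcal N$ as possible. By maximality of $\mathcal N$, it crosses some $(A',B')\in\mathcal N$. The two separators differ, since $e$ is not charged. We may assume that $V(e)\subseteq A'$.

In outcomes (b) and (c) of Lemma 8, the edge $e$ would be charged. In outcome (a), the corner has $V(e)$ in its separator. It is nested with $(A',B')$, and with every member of $\mathcal N$ that is nested with $(A,B)$. This contradicts the choice of $(A,B)$.

**Step 3. Finding a uniform chain.**

Suppose that there are more than $36L|T|$ inner edges, where $L$ is a large absolute constant. We shall find a neck.

Orient the members of $\mathcal N$ so that $|A|\le|B|$. Then any two of the sides $A\setminus B$ are disjoint or comparable. By Step 1, their intersections with $T$ form a laminar family of nonempty sets, which has fewer than $2|T|$ distinct members. So $\mathcal N$ contains a chain

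$$(A_1,B_1)<\dots<(A_L,B_L)$$

in which all the sides $P_i=A_i\setminus B_i$ contain the same terminals.

Write $S_i=A_i\cap B_i$, $Q_i=B_i\setminus A_i$ and $R_{i,j}=B_i\cap A_j$. The $S_i$ are distinct, since otherwise some $P_j\setminus P_i$ would be a terminal-free side of an inner separation. A cell that meets $R_{1,L}$ must meet $S_1\cup S_L$, because it contains a terminal. So there are at most six such cells.

By the pigeonhole principle and (F6), we can select eight members of the chain such that:

- all pairwise intersections of their separators equal one set $\Delta$, so $|\Delta|\le2$;
- for each cell $U$, the number $|S_i\cap U|$ does not depend on $i$.

Discard the last of the eight, and renumber the others $-3,\dots,3$. A terminal in $R_{-3,3}$ lies in no $P_i$. So it lies both in $S_3$ and in the discarded separator. Thus

$$T\subseteq P_{-3}\cup\Delta\cup Q_3. \tag{4}$$

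Every cell that meets $R_{-3,3}$ meets $S_{-3}\cup S_3$, and hence meets every $S_i$. Since $S_i$ contains an inner edge, there are at most two such cells. Note also that $A_i\setminus\Delta\subseteq P_j$ and $B_j\setminus\Delta\subseteq Q_i$ for $i<j$.

**Step 4. Let $i<j$. If $R_{i,j}$ is partitioned into three connected sets, each containing one vertex of $S_i$ and one of $S_j$, then some part meets two clusters.**

Suppose not. By (4), no part contains two terminals. Contract the parts to vertices $z_1,z_2,z_3$, and delete a set $W$ of at most two vertices from the result.

If $W$ contains none of $z_1,z_2,z_3$, the remaining graph is a contraction of $H-W$, so it is connected. Otherwise $W$ misses $P_i$ or $Q_j$, so the remaining vertices among $z_1,z_2,z_3$ lie in one component. Every other vertex has a fan of three paths to $S_i$ or to $S_j$, and so lies in that component too. Hence the contraction is safe, a contradiction.

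**Step 5. The sets $P,Q$ and the components $I,J$.**

Take three disjoint $S_{-3}$–$S_{-2}$ paths. They lie in $R_{-3,-2}$, and the vertices of $\Delta$ are trivial paths among them. By 3-connectivity, every component of $H[R_{-3,-2}\setminus\Delta]$ meets one of the paths. So the paths extend to a partition as in Step 4 in which the vertices of $\Delta$ are singletons.

Hence two clusters $I,J$ meet $R_{-3,-2}\setminus\Delta$. Their cells are the two cells that meet $R_{-3,3}$. By symmetry, the same two clusters meet $R_{2,3}\setminus\Delta$.

Put $P=P_{-1}$ and $Q=Q_1$. Both $I$ and $J$ meet both $P$ and $Q$. In particular they are not single vertices, so they are components of $Y$.

The set $A_{-2}\setminus\Delta$ is connected, lies in $P$, and contains all terminals in $P$. By Step 1, every component of $H[P]$ contains a terminal. So $P$ is connected, and likewise $Q$ is connected.

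Let $ab$ be the inner edge in $S_0$. By (4), the separator $S_0$ witnesses (N1).

**Step 6. Verification of (N2).**

Let $U$ be the cell containing $a$ and $b$, and let $U'$ be the other cell that meets $R=R_{-1,0}$. Each $S_i$ consists of two adjacent vertices of $U$ and one vertex of $U'$. In particular, $U'\cap R$ is connected.

Take three disjoint $S_{-1}$–$S_0$ paths, and consider the two that start in $U$. If both avoided $U'$, they would extend to a partition of $U\cap R$ into two connected sets. Together with $U'\cap R$, this would contradict Step 4.

So one of these two paths meets $U'$, and it avoids $a$ and $b$ until it does so. This has two consequences:

- one of $a,b$, say $a$, is not in $S_{-1}$, and so lies in $Q_{-1}$;
- all of $S_{-1}\setminus\{a,b\}$ lies in one component of $H[R]-\{a,b\}$.

Let $S=\{a,b,w\}$ be a 3-separator, and suppose that $w\in P$. Every component of $H-S$ is adjacent to $w$ and to $a$, so it meets $S_{-1}$. This contradicts the second consequence, since $w\notin R$. Thus $w\notin P$, and symmetrically $w\notin Q$.

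Hence $A_{-1}\setminus S$ and $B_1\setminus S$ are connected sets containing $P$ and $Q$, respectively. Together they contain all terminals outside $S$. By Step 1, every component of $H-S$ contains a terminal. This proves (N2). ∎

## 5. Proof of Theorem 1

Call a constraint matroid *critical* if every proper constraint minor has smaller $\iota$. A critical constraint matroid has no parallel pair, because one element of such a pair can be deleted without changing $\iota$.

In Sections 5.1–5.3, let $(M,X)$ be connected and critical, with $\iota(M,X)=m\ge2$. We show that it has at most $m^2+O(m)$ elements.

Take the tree from (F2). Each node expresses $(M,X)$ as a composition on its skeleton, with real edges carrying $X$-edges or plain edges. A network whose root lies in a bundle or a 3-connected skeleton is robust. As no two cycles are adjacent, all these compositions are tame, and (1) applies at every edge of the tree.

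### 5.1 One node

**Lemma 9.** *Let $K$ be a skeleton with $h$ edges of positive weight, and put $\ell=m-\sum_{f\in E(K)}p_f$. Apart from at most $\binom{\ell+1}{2}$ edges that carry switches, $K$ has $O(\ell+h+1)$ edges.*

*Proof.* Call an edge *light* if it has weight $0$.

**$K$ is a bundle.** If some edge is solid, then $\ell=1$. Otherwise

$$\ell=\min\Big\{2,\ 1+\sum_f g_f(1),\ \sum_f g_f(0)\Big\}.$$

Suppose that four light edges have the same type. Reduce two of them to single edges by Lemma 6. This leaves $\iota$ unchanged and produces a parallel pair, contrary to criticality. So $K$ has at most $h+15$ edges.

**$K$ is a cycle.** Assume that $K$ has at least four edges. Suppose that two light edges $f,f'$ are both null or both solid. Contracting the body of $N_f$ gives a tame composition on $K/f$.

Take an optimal cycle and an optimal set $S$ for this composition. Subdivide $f'$ into $f$ and $f'$, and add the new vertex to $S$ exactly when the two edges are solid. The value is unchanged. So the contraction did not lower $\iota$, a contradiction.

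Now take an optimal cycle and set $S$ for $(M,X)$. An edge of type OR, AND or SUM either contributes at least $1$ to $\ell$ or is incident with a component of $(S,Y)$. Each component is incident with at most two such edges, so there are at most $2\ell$ of them. In all cases $K$ has at most $2\ell+h+3$ edges.

**$K=H$ is 3-connected.** By (F1) and (2), $\ell=c(Y)+\tau$, where $\tau=\tau(\Gamma)$. Let $\Gamma'$ be a minimal subgraph of $\Gamma$ with vertex cover number $\tau$; (F5) applies to it. Every composition on $H$ is tame. So Lemmas 5 and 6, together with criticality, show the following:

- a light solid edge carries an $X$-edge;
- a light non-solid edge with no gadget edge in $\Gamma'$ carries a plain edge;
- a light OR edge carries a switch.

Thus the light OR edges are edges of $\Gamma'$. There are at most $\binom{\tau+1}2$ of them, and they have at most $2\tau$ ends in total. Each light AND or SUM edge has a private vertex in $\Gamma'$, so there are at most $2\tau$ such edges.

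Let $Z$ consist of all edges of positive weight, all edges of type OR, AND or SUM, and one edge from each component of $Y$. Then $Z\neq\emptyset$, and $T=V(Z)$ has at most $2h+6\ell$ vertices. Apart from the light OR edges, $Z$ has at most $h+2\ell$ edges. Every edge outside $Z$ is a single element of $M$. It remains to show that there are $O(|T|)$ edges outside $Z$.

We use the terminology of Section 4. Suppose that we contract disjoint connected sets, none of which meets two clusters or contains both ends of an edge of $Z$. This changes neither $c(Y)$ nor, up to isolated vertices, $\Gamma$. By (2), the contracted graph has the same value of $\ell$ as $H$.

For a safe contraction, the resulting composition is tame and its graph has a unique realisation by (F1). So $\iota$ would be unchanged. Hence there is no safe contraction.

*Claim. There is no neck.*

Suppose that there is one, and put $H_0=H/ab$, keeping parallel edges. We keep the name $Y$ for its set of solid edges. The graph $H_0$ is 2-connected, and $\ell(H_0)=\ell$. By (N2), every 2-separator of $H_0$ leaves exactly two components, one containing $P$ and the other containing $Q$.

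Call a vertex $v$ of a realisation $H'$ of $M(H_0)$ *firm* if $H'-v$ is 2-connected. The stars of the firm vertices are exactly the cocircuits whose deletion leaves a connected matroid. So the firm vertices of any two realisations correspond bijectively, preserving incidence with edges. All vertices in $P\cup Q$ are firm in $H_0$.

We first check that the composition on $H_0$ is tame. It suffices to show that $H_0-f$ is 2-connected for each $f\in Z$. Suppose that $f$ has an end $v\in P\cup Q$. Then $v$ is firm. It has at least three neighbours, because $|P|,|Q|\ge2$ and so no 2-separator cuts off a single vertex. Hence $H_0-f$ is 2-connected. If $f$ has no end in $P\cup Q$, then by (N1) its ends form a 2-separator of $H_0$, and again $H_0-f$ is 2-connected.

Take a $P$–$Q$ path in $H_0$ inside each of $I$ and $J$, and join their ends inside $P$ and inside $Q$. This gives a cycle $O$. Every edge of $O$ outside $Y$ has two firm ends.

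Let $H'$ be any realisation of $M(H_0)$, and let $v$ be a vertex of $H'$ that is not firm. We show that $v$ lies on $O$. Otherwise some 2-separator containing $v$ leaves a component $W$ disjoint from $O$. Let $F'$ be the set of edges with an end in $W$, and let $F$ be its complement. Then $F\supseteq E(O)$, the set $F$ does not span the matroid, and $(F,F')$ satisfies the rank hypothesis of Lemma 4.

Apply Lemma 4 in $H_0$. The component of $F$ that contains $O$ misses some vertex, and it is attached to the rest of the graph at exactly two vertices. So a 2-separator of $H_0$ leaves a component disjoint from $O$. This is impossible, because $O$ meets both $P$ and $Q$.

Thus $v$ lies on $O$. Since $v$ is not firm, it is incident with $Y$. Consequently, any set $S'\supseteq V(Y)$ in $H'$ omits only firm vertices. Omitting the corresponding vertices of $H_0$ gives a set $S\supseteq V(Y)$ with $|S|=|S'|$ that contains the same number of ends of every edge. Hence $\ell(H')\ge\ell(H_0)=\ell$.

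By Lemma 5, contracting $ab$ does not lower $\iota$. This contradiction proves the claim.

By Proposition 7 and (3), $H$ has $O(|T|)$ inner edges and $O(|T|)$ vertices. The edges of $Y\setminus Z$ are inner. By criticality, deleting an edge outside $Y\cup Z$ destroys 3-connectivity. Such edges therefore lie in every 3-connected spanning subgraph, and by (F4) there are $O(|T|)$ of them. ∎

### 5.2 Paths in the tree

Root the tree. For a non-root node $t$, the tree edge above $t$ splits $(M,X)$ into a lower network $N_t$, with body $A_t$ and weight $p_t$, and an upper network $N'_t$, with weight $p'_t$.

**Lemma 10.** *No descending path contains more than 100 non-root nodes with the same value of $p_t$.*

*Proof.* Suppose that one does. For each of these nodes, record the types of $N_t$ and $N'_t$, and whether $N_t$ is robust. There are 50 possible records, so three of the nodes have the same record. Let $s$ be the lowest and $t$ the highest of the three. Then $D=A_t\setminus A_s$ has at least two elements. The value $\delta$ in (1) is the same at $s$ and at $t$, so $p'_s=p'_t$.

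Let $M^\circ$ be the 2-sum of $N_s$ and $N'_t$. One of these networks is robust, so $\iota(M^\circ)=p_s+p'_t+\delta=m$. Thus $M^\circ$ is not a constraint minor of $(M,X)$.

Let $M^+$ be the composition of $N_s$, $N'_t$ and an $X$-edge on a bundle with three edges. Then $\iota(M^+)=p_s+p'_t+1$.

In a realisation of $M$, let $u,v$ be the poles of $N_s$ and let $u',v'$ be the poles of $N_t$. There are two disjoint $\{u,v\}$–$\{u',v'\}$ paths, and their edges lie in $D$. Contract these paths, and then contract every other vertex of $V(D)$ onto one of the two resulting vertices along edges of $D$. Removing loops and surplus parallel edges gives $M^\circ$ or $M^+$.

So $M^+$ is a proper constraint minor of $(M,X)$, and criticality forces $\delta=2$. Hence none of $N_s,N_t,N'_s,N'_t$ is solid, and $g_{N_s}(1)=1$ or $g_{N'_t}(1)=1$. The rest of the argument is symmetric in the pairs $(N_s,N_t)$ and $(N'_t,N'_s)$, so assume that $g_{N_s}(1)=1$.

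Choose a realisation of $N_t$ and a set $S\ni u',v'$ that attain $\phi_{N_t}(2)=p_t$. Extend it to a realisation of $M$. Exactly $p_t=p_s$ components of $(S,X\cap A_t)$ avoid $u'$ and $v'$. At least $p_s+g_{N_s}(|S\cap\{u,v\}|)$ of them lie inside $N_s$ and avoid $u$ and $v$. It follows that $u,v\in S$, and that each of $u,v$ is joined to $\{u',v'\}$ by a possibly trivial path in $X\cap A_t$.

Neither $N_s$ nor $N'_s$ is solid, so $X$ contains no $u$–$v$ path. Hence these two paths use only edges of $D$, and $X$ does not connect them to each other. Contracting $X\cap D$ and deleting the rest of $D$ now gives $M^\circ$, a contradiction. ∎

### 5.3 Counting

Let $\ell_t$ and $h_t$ be the quantities of Lemma 9 at the node $t$. For a non-root node, put $q_t=p_t-\sum_sp_s$, where $s$ ranges over the children of $t$. For the root, put $q_t=\ell_t$. Then $\sum_tq_t=m$, and (1) gives $\ell_t\le q_t+2$.

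We also have $q_t\ge0$. To see this for a non-root node, replace $N'_t$ by an $X$-edge. By (1), the result has $\iota=p_t+1$. By Lemma 5 it has $\iota\ge\sum_sp_s+1$, because it has a solid edge.

Let the *core* consist of the root and all nodes with $p_t>0$. Since $q_t\geq0$ for all $t$, the core is a subtree. At most $m$ of its nodes have $q_t>0$, and these include all its non-root leaves. So at most $m$ nodes have two or more children in the core. Every other non-root core node has exactly one child in the core, and that child has the same weight. By Lemma 10, the core has $O(m)$ nodes. Consequently $\sum h_t=O(m)$, summed over the core.

A node outside the core has $\ell_t\le2$ and $h_t\le1$, so its skeleton has $O(1)$ edges by Lemma 9. The subtree below it has depth at most 100 by Lemma 10. Hence $|A_t|=O(1)$ for every node $t$ outside the core.

Every element of $M$ is either a real edge at a core node or lies in $A_t$ for a non-core child $t$ of a core node. The body of a switch has two elements. So Lemma 9 gives

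$$|E(M)|\le\sum_{t\in\text{core}}\Big(\ell_t(\ell_t+1)+O(\ell_t+h_t+1)\Big)\le\sum_tq_t^2+O(m)\le m^2+O(m). \tag{5}$$

### 5.4 The upper bound

Let $(M,X)$ be any constraint matroid with $X\ne\emptyset$. Let $\iota_1,\dots,\iota_d$ be the values of $\iota$ on the components of $M$ that meet $X$. Then

$$\iota(M,X)-1=\sum_i(\iota_i-1). \tag{6}$$

For "$\le$", glue optimal realisations of the components at one vertex of an island of each. For "$\ge$", order the blocks of a realisation so that each meets the union of the earlier ones in at most one vertex, and use $c(X)=|V(X)|-r(X)$.

Now let $(M,X)$ be an excluded minor for $\iota\le k$. It is critical. By (6), every component is critical and has $\iota_i\ge2$.

We claim that $\iota(M,X)=k+1$. Contracting one edge of a graph lowers the number of islands by at most one. So, by (6), it suffices to find an element $e$ of a component $M_1$ such that every realisation of $M_1/e$ has the form $G/e$ for a realisation $G$ of $M_1$.

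Take a node of the tree of $M_1$ whose skeleton has at most one virtual edge. The skeleton is not a bundle, since there is no parallel pair.

- If it is a cycle, it has two real edges $e,f$, which are in series in $M_1$. Subdividing $f$ in a realisation of $M_1/e$ gives the required $G$.
- If it is a 3-connected graph $H\neq K_4$, choose a real edge $e$ as in (F3). If $H=K_4$, choose a real edge $e$ adjacent to the virtual edge, if there is one. In both cases the composition on $H/e$ is tame, and (F1) applies to $H/e$. So every realisation of $M_1/e$ has the required form.

This proves the claim. Thus $\sum_i(\iota_i-1)=k$, and (5) yields

$$|E(M)|\le\sum_i\big((\iota_i-1)^2+O(\iota_i-1)\big)\le k^2+O(k).$$

### 5.5 The lower bound

For $k\ge2$, put a switch on every edge of $K_{k+2}$. The result has $(k+1)(k+2)$ elements and no parallel pair. By (2), it has $\iota=\tau(K_{k+2})=k+1$. There are three possible operations on the switch at an edge $uv$.

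- Contracting its element in $X$ gives $\iota=\tau(K_{k+2}-uv)=k$.
- Contracting its other element gives $\iota=1+\tau(K_k)=k$.
- Deleting its other element makes the element in $X$ a coloop. Place all other edges of $X$ at the $k$ vertices of $K_{k+2}$ different from $u$ and $v$, and attach the coloop to an island. This gives $\iota\le k$.

So this is an excluded minor for $\iota\le k$, which completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### The case $k=2$

Let $(H,X)$ be a 3-connected obstruction for $k=2$. Contracting an edge as in (F3) loses at most one island, so there are exactly three islands.

Apply Section 4 with $Y=X$, and with $Z$ consisting of one edge from each island. Then $|T|=6$ and there are three cells. By minimality there is no safe contraction. By Proposition 7 and (3), it suffices to show that there is no neck.

Suppose that there is a neck. Every 3-separator $\{a,b,w\}$ meets both $I$ and $J$. So we may assume that $a,b$ lie in the cell $U_I$ of $I$, and that $w$ always lies in the cell $U_J$ of $J$. The third cell avoids all these separators. It contains a terminal, so by (N1) it meets $P\cup Q$; say it meets $P$.

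Choose $w$ so that the component $W\supseteq P$ of $H-\{a,b,w\}$ is minimal. The third cell lies in $W$. The sets $U_I\setminus W$ and $U_J\setminus W$ are connected, since the cells meet the separator in the edge $ab$ and the vertex $w$, respectively.

Contract these two sets to vertices $y$ and $z$, and simplify to obtain $H'$. The vertices $y$ and $z$ are adjacent, because $H-W$ is connected. Both $I$ and $J$ meet $W$, so $H'$ still has three islands.

Suppose that a set of at most two vertices separates $H'$. It leaves a component $W'\subseteq W$, which has at least three neighbours in $H$. So the set has the form $\{y,w'\}$. Since $W$ is connected, $w'\ne z$. Then $\{a,b,w'\}$ is a 3-separator of $H$ that leaves the component $W'\subsetneq W$. By (N2), $W'$ contains $P$, contrary to the choice of $W$.

So $H'$ is a proper 3-connected constraint minor with three islands, a contradiction.

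### The case $k\ge3$

For $n\ge4$, put $\nu=3(k-1)+n$. Define $(G_n,X)$ on the vertex set $\{1,\dots,\nu\}$ as follows. The edges outside $X$ are all pairs $\{i,i+3\}$; they form three disjoint paths. The set $X$ consists of:

- triangles on $\{3j-2,3j-1,3j\}$ for $1\le j\le k-2$;
- a triangle on $\{\nu-2,\nu-1,\nu\}$;
- all pairs $\{i,i+2\}$ inside the remaining interval $W=\{3k-5,\dots,\nu-3\}$, which has $n$ vertices.

There are $k+1$ islands: $k-1$ triangles, and two paths on the odd and the even vertices of $W$. Every edge outside $X$ joins two different islands.

The graph $G_n$ is planar. Draw the three paths outside $X$ as vertical lines on a cylinder, with vertex $i$ at height $i$. In each of the three strips between the lines, the edges of $X$ occupy disjoint intervals of heights.

The graph $G_n$ is 3-connected. If two vertices are deleted from the same line, then the other two lines are intact and joined to each other, and every remaining vertex of the first line has a neighbour on them. If they are deleted from different lines, then every remaining segment reaches the first or the last triangle, where it is joined to the intact line.

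Let $G'$ be a 3-connected constraint minor of $(G_n,X)$ with $k+1$ islands. In forming $G'$, no island disappears and no two islands merge. So only edges inside islands are contracted.

Suppose that an edge $\{i,i+2\}$ inside $W$ is contracted. In $G_n$, the set $\{i,i+1,i+2\}$ separates the first triangle from the last. Its image in $G'$ consists of two vertices, both on the two path islands. This image separates the images of the two triangles, contradicting 3-connectivity.

So the vertices of $W$ remain distinct, and $G'$ has at least $n$ vertices. Choosing $G'$ minimal gives a planar 3-connected obstruction for $k$ with at least $n$ vertices. Since $n$ is arbitrary, there are infinitely many. ∎

## 7. Proof of Theorem 3

The graph $O_7$ is a tame composition of three OR networks of weight $0$ on a triangle. The graph $O_8$ is a composition on $K_4$ with switches on a triangle. By Lemma 5 and (2), both have $\iota=\tau(K_3)=2$.

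Neither contains one of the six graphs of Theorem 0. Indeed, $O_7$ is series–parallel, and every simple 3-connected constraint minor of $O_8$ is a $K_4$ with $X$ inside a triangle. As $O_7$ and $O_8$ are non-isomorphic and have nine elements each, neither can be omitted.

Conversely, let $(M,X)$ be an excluded minor for $\iota\le1$. By Section 5.4 it is connected and has $\iota=2$. If its tree has a single node, then the skeleton is 3-connected, since cycles and bundles have $\iota\le1$. In this case Theorem 0 applies.

Otherwise, consider any tree edge, with networks $N$ and $N'$. Both meet $X$, since a network that does not could be replaced by a plain edge without changing $\iota$. By Lemma 6, each therefore has the $X$-edge as a constraint minor; in the non-solid case, contract the plain half of the switch. Criticality and (1) now give $p(N)=p(N')=0$, and hence $\delta=2$. In particular, neither network is solid.

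Suppose that a cycle skeleton has at least three virtual edges. Their networks are robust. By Lemma 6, we can reduce three of them to a switch in parallel with a plain edge. Contracting everything else gives $O_7$. So assume that every cycle skeleton has at most two virtual edges.

Among the networks on the sides of tree edges, choose $N$ with $g_N(1)=1$ and with minimal body. Such a network exists because $\delta=2$. Let $K$ be the skeleton inside $N$ that contains its root $e$. By minimality, every other virtual edge of $K$ has $g(1)=0$.

If $K$ were a bundle, we would have $\phi_N(1)=0$. The same would hold if $K$ were a cycle: order the path $K-e$ with the $X$-edges first, then the other virtual edge if there is one, and then the plain edges. Both contradict $g_N(1)=1$. So $K$ is 3-connected.

By (1), replacing the network opposite to $N$ by a switch keeps $\iota=2$. So that network is a switch. By criticality, every edge of $K$ now carries an $X$-edge, a plain edge or a switch, and $c(Y)+\tau(\Gamma)=2$. In each of the following cases we obtain a proper constraint minor with $\iota=2$, which is impossible.

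- If $c(Y)=2$, turn the switch at $e$ into a plain edge.
- If $c(Y)=1$, turn a switch on an edge of $\Gamma$ into an $X$-edge.
- If $Y=\emptyset$ and $\Gamma$ has two disjoint edges, turn both of their switches into $X$-edges.

Hence $Y=\emptyset$, $\tau(\Gamma)=2$, and $\Gamma$ has no two disjoint edges. So the switches lie on the three edges of a triangle of $K$. Any component of $K$ minus the vertices of this triangle is adjacent to all three of them. Contracting that component and deleting the surplus plain edges gives $O_8$. ∎
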